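\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Laz}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CW}{\mathcal W}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\tc}{\tilde c}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\RR}{RR}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
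\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\title{Integral relations between determinant line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the functorial relations between determinants of cohomology of tautological bundles on smooth projective families over arbitrary base schemes. Up to a single class of order two, they are the relations predicted by the rational Grothendieck--Riemann--Roch theorem.
\end{abstract}

\section{Introduction}

This article decides which tensor products of determinant line bundles are functorially trivial.

Fix integers $d\geq1$ and $r_1,\dots,r_m\geq 1$, where $m\geq0$. A \emph{family} is a smooth morphism $f:X\to S$ of pure relative dimension $d$, projective locally on $S$, together with vector bundles $E_1,\dots,E_m$ on $X$ of ranks $r_1,\dots,r_m$. The scheme $S$ is arbitrary and the fibres need not be connected. We write $T$ and $\Omega$ for the relative tangent and cotangent bundles.

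Let $G=\GL_d\times\prod_a\GL_{r_a}$ and let $R$ be its representation ring, which is the same over $\Z$ and over every field \cite{Se}. A representation $V$ of $G$ over $\Z$, applied to $T,E_1,\dots,E_m$, gives a vector bundle on $X$, again written $V$. We put $\lambda(V)=\det Rf_*V$, as in \cite{KM}, and extend this additively to $R$. An isomorphism between such line bundles is \emph{functorial} if it is given for every family and commutes with isomorphisms of families and with all base changes. In other words, it is an isomorphism on the stack $\CM$ of all families, and we want the kernel of $\lambda:R\to\Pic(\CM)$.

For $V\in R$ let
$$\RR(V)=[\ch(V)\Td(T)]_{d+1}\in\Q[c_1(T),\dots,c_d(T),c_j(E_a)],$$
a formal polynomial of degree $d+1$. Let $\chi(\Pj^d,V)$ be the Euler characteristic of $V$ on projective space, the $E_a$ being trivial.

\begin{theor}\label{main}
For $V\in R$ the following are equivalent.
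\begin{itemize}
\item[\rm(a)] There is a functorial isomorphism $\lambda(V)\simeq\CO_S$.
\item[\rm(b)] The line bundle $\lambda(V)$ is trivial for every family over a smooth projective complex curve.
\item[\rm(c)] We have $\RR(V)=0$, and $\chi(\Pj^d,V)$ is even.
\end{itemize}
If $d$ is odd, the second condition in {\rm(c)} follows from the first.
\end{theor}

The point is that $\lambda(V)$ is not raised to any power, and that no prime is inverted on $S$.

\begin{cor}\label{group}
The subgroup $\lambda(R)$ of $\Pic(\CM)$ is isomorphic to the lattice $\RR(R)$ if $d$ is odd, and to $\RR(R)\oplus\Z/2$ if $d$ is even. In the second case the element of order two is $\lambda(\Omega^{d/2})$.
\end{cor}

The starting point of this work is the following isomorphism of R\"ossler \cite{Ro}, for a line bundle $L$:
\begin{equation}\label{ross}
\lambda(L)^{\otimes2^{2d+2}}\simeq\lambda\Big(L^{\otimes2}\otimes\sum_{i=0}^{2d}\sum_{j=0}^i2^{2d-i}(-1)^j\binom ij\Sym^j\Omega\Big).
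\end{equation}
He constructs it over noetherian schemes on which $2$ is invertible. Its compatibility with base change is conditional in the first version of \cite{Ro} and is established in the published version. It is one of the relations in Theorem \ref{main}, and it extends as follows. For $k\geq2$ let $\psi^k$ be the Adams operation, let $\theta^k(\Omega)=\prod_i(1+\omega_i+\dots+\omega_i^{k-1})$, where $\Omega=\sum\omega_i$ formally, and put
$$n_k=k^d\prod_{p\mid k}p^{\lfloor(d+1)/(p-1)\rfloor}.$$

\begin{cor}\label{adams}
There is a class $\Theta_k\in R(\GL_d)$ with $\ch(\Theta_k\cdot\theta^k(\Omega))=n_k$ in degrees $\leq d+1$. For vector bundles $E$ of any rank, over arbitrary base schemes, there is a functorial isomorphism
$$\lambda(E)^{\otimes kn_k}\simeq\lambda(\psi^k(E)\otimes\Theta_k).$$
For $k=2$ one may take for $\Theta_2$ the sum in \eqref{ross}, and $2n_2=2^{2d+2}$. The exponent is optimal: if $\Theta\in R(\GL_d)$ and $\lambda(L)^{\otimes a}\simeq\lambda(L^{\otimes k}\otimes\Theta)$ for all families with a line bundle $L$, then $kn_k$ divides $a$.
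\end{cor}

Here are two more examples. For $d=1$, Theorem \ref{main} gives Mumford's relation $\lambda(\Omega^{\otimes2})\simeq\lambda(\Omega)^{\otimes13}$ \cite{Mu}. For $d=2$ and $\omega=\det\Omega$, the values of $\RR$ on $T,\ \omega^{\otimes2},\ \CO,\ \Omega$ are
$$\tfrac12c_1^3-\tfrac56c_1c_2,\qquad-\tfrac12c_1^3-\tfrac18c_1c_2,\qquad\tfrac1{24}c_1c_2,\qquad0,$$
and the Euler characteristics on $\Pj^2$ are $8,10,1,-1$. Hence all smooth projective families of surfaces carry a functorial isomorphism
$$\lambda(T)\otimes\lambda(\omega^{\otimes2})\otimes\lambda(\CO_X)^{\otimes23}\simeq\lambda(\Omega),$$
and the right-hand side cannot be replaced by $\CO_S$.

We now describe the proof. R\"ossler, following Nori \cite{No}, studies $X\times_SX$ near the diagonal. We study all the symmetric powers of $X$, and the sheaves on them that are built \'etale locally on $X$. We call these sheaves natural. We show that the determinant of the cohomology of a natural sheaf depends only on its restriction to characteristic zero, although the family itself need not lift. We also show that these determinants lie in a finitely generated group. Resolution of singularities thus becomes available, and we adapt the induction by which Quillen \cite{Qu} computed complex cobordism from power operations. It shows that the obstructions to Theorem \ref{main} form a group which is divisible by every prime. This group is finitely generated, so it vanishes.

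Functorial Riemann--Roch isomorphisms go back to Deligne \cite{De}, who treated curves. After work of Franke and of Eriksson, the general case of flat local complete intersections was settled by Eriksson and Freixas i Montplet \cite{EF}, at the level of $\Q$-line bundles. When $\RR(V)=0$, their theorem trivialises some power of $\lambda(V)$. For smooth quasi-projective bases in characteristic zero, Pappas's integral Riemann--Roch theorem \cite{Pa} shows that the order of $\lambda(V)$ in $\Pic(S)$ divides $\prod_pp^{\lfloor(d+1)/(p-1)\rfloor}$. Theorem \ref{main} replaces these powers by $1$ or $2$ and says which of the two occurs. It can be seen as an analogue for line bundles of the Hattori--Stong theorem.

Several other ideas are borrowed. The vanishing theorem of section \ref{secducrot} is Ducrot's \cite{Du}. The d\'evissage on symmetric powers is in the spirit of \cite{EGL} and \cite[\S5.3]{Ok}, and the comparison of lattices is in the spirit of \cite{Se}. The division by $p$ in section \ref{secquillen} is related to Vishik's symmetric operations \cite{Vi}. Hilbert schemes are used in \cite{JS} to define power operations in algebraic cobordism, and Bachmann and Hopkins \cite{BH} have proved the Hopkins--Morel isomorphism over any base. We do not use the results of these last two papers.

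In two respects we obtain less than \cite{Ro} or \cite{EF}. We prove that functorial isomorphisms exist, but we give no formula for them and do not single one out. We also do not treat singular fibres.

Section \ref{secnat} introduces natural sheaves. Section \ref{secducrot} proves the form of Ducrot's theorem that we need. Section \ref{secdet} studies the determinants of natural sheaves, and section \ref{secquillen} carries out Quillen's induction. Theorem \ref{main} and its corollaries are proved in section \ref{secend}.

\section{The geometry of natural sheaves}\label{secnat}

Let $\Lambda$ be $\Z$, $\Q$ or $\F_\ell$. A \emph{local family} (of type $G$) is defined like a family, except that $S$ is an affine $\Lambda$-scheme and $X$ is quasi-projective over $S$. A morphism $(S',X')\to(S,X)$ consists of a morphism $S'\to S$, an \'etale $S'$-morphism $X'\to X_{S'}$, and isomorphisms of the bundles on $X'$ with the pull-backs of those on $X$.

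For $k\geq1$ let $X^{(k)}$ be the $k$-th symmetric power of $X$ over $S$. It is flat over $S$ and commutes with base change. Given a morphism of local families, the cycles whose geometric support maps injectively to $X$ form an open subset of $X'^{(k)}$, which we call the \emph{good locus}. It is \'etale over $X^{(k)}_{S'}$.

A \emph{natural scheme} $Y$ of level $k$ over $\Lambda$ assigns to each local family a finitely presented $X^{(k)}$-scheme $Y_X$. To each morphism it assigns an isomorphism between the pull-backs of $Y_X$ and $Y_{X'}$ to the good locus, compatibly with composition. Natural morphisms and natural sheaves (always quasi-coherent of finite presentation) are defined in the same way. We call $Y$ \emph{projective} if it is proper over $X^{(k)}$ and has a natural relatively ample line bundle.

The \emph{standard family} is $\Af^d_\Lambda$ with trivial bundles, and the value of a natural object on it is its \emph{standard value}. The words flat (over $\Lambda$), smooth and reduced refer to this value. A \emph{chart} of $(S,X)$ is a morphism to the standard family from an open subset of $X_{S'}$, where $S'\to S$ is smooth. The good loci of the charts cover $X^{(k)}$: near a given cycle, embed $X$ in an affine space and use a general linear projection to $\Af^d$. So a natural object is locally a pull-back of its standard value, and the pull-back is along a flat morphism when $S$ is flat over $\Lambda$. In particular, flat natural sheaves are flat over every $S$, and short exact sequences of them are exact on every local family.

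\begin{lemma}\label{nat}
{\rm(1)} Let $\Lambda=\Z$. A natural scheme, sheaf or morphism which is given only over $\Z$-flat bases extends uniquely to all local families.

{\rm(2)} A construction which commutes with flat base change, performed over $\Lambda$-flat bases, takes natural objects to natural objects. This applies to kernels, images, higher direct images under projective morphisms, schematic closures and blow-ups.

{\rm(3)} Let $\Lambda=\Q$. The functorial resolution of a reduced natural scheme and the functorial principalisation of a natural ideal on a smooth natural scheme \cite[Th.~3.35, 3.36]{Ko} are sequences of blow-ups with natural centres.
\end{lemma}

\begin{proof}
(1) Call a local family small if $X$ is affine, has an \'etale map to $\Af^d_S$, and the $E_a$ are free. Any finite subset of a fibre has arbitrarily small open neighbourhoods of this kind, so by gluing it suffices to treat small families.

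Let $S=\Spec O$. A \emph{lift} of a small family is an affine local family over a torsion-free ring $\tilde O$, with a surjection $\tilde O\to O$ and an identification of the base change with the given family. Lifts exist. Indeed, an \'etale algebra has a presentation with as many equations as variables and invertible Jacobian, so we can lift the coefficients to a polynomial ring over $\Z$ and invert the Jacobian. Two lifts, over $\tilde O_1$ and $\tilde O_2$, patch to a lift over the torsion-free ring $\tilde O_1\times_O\tilde O_2$, of which both are base changes (\cite[Th.~2.2]{Fe}; \cite[More on Algebra, Fibre products of rings]{St}). The same holds for three lifts. Hence the pull-backs to $X^{(k)}$ of the values on the various lifts are identified in a transitive way, and this defines the value on $X$. Morphisms of small families, and composable pairs of them, lift and patch in the same manner. This gives the transition isomorphisms and their compatibility.

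(2) Let $(S',X')\to(S,X)$ be a morphism with flat bases. A chart of $X$ induces one of $X'$. In these charts both values are flat pull-backs of the standard value, so the comparison map is an isomorphism. If $\Lambda=\Z$, now apply (1).

(3) We must show that the pull-backs of the first centre by two charts agree. As in (1), a pair of charts is locally a base change of a pair of charts over an open subset of an affine space over $\Q$. For such a base the two morphisms to the standard value are smooth. They become surjective if we adjoin to their source the product of the standard value with an affine space. The two pull-backs then agree by functoriality. We blow up, using (2), and repeat.
\end{proof}

Addition of cycles gives finite natural morphisms $X^{(k)}\times_SX^{(k')}\to X^{(k+k')}$ and $X^{(k)}\to X^{(pk)}$. So products of natural schemes are natural, and a natural scheme of level $k$ can also be viewed as having level $pk$. If $Y$ is projective of level $k$, then $\Hilb^p(Y\times\Pj^1)$ is projective of level $pk$ through the norm map \cite[XVII, \S6.3]{SGA4}. An ample bundle on it is the determinant of the tautological bundle of a sufficiently ample bundle.

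We shall also substitute natural objects into one another. Let $Y$ be smooth and projective over $\Q$, of level $k$ and relative dimension $N\geq1$, with some natural vector bundles. Then $Y_X$ is a local family of type $H$, where $H$ is another product of general linear groups. A natural object of type $H$ and level $p$, evaluated on $Y_X$, is a natural object of type $G$ and level $pk$.

Now let $\Lambda$ be a field and let $k=m_1+\dots+m_j$ be a partition. Define $\nu:X^j\to X^{(k)}$ by $\nu(x)=\sum m_ix_i$. Let $\bar\Sigma$ be its schematic image, let $C\subset X^j$ be the set of tuples of distinct points, and let $\Sigma=\nu(C)$. Then $\Sigma$ is open in $\bar\Sigma$ and $\nu^{-1}\Sigma=C$. If $\Lambda=\Q$ then $\Sigma=C/\Pi$, where $\Pi$ is the group of permutations which preserve the $m_i$.

\begin{lemma}\label{strata}
The support of a natural sheaf on $X^{(k)}$ is a union of sets $\bar\Sigma$. Natural sheaves on $\Sigma$ and on $C$ are locally free. A natural sheaf on $C$ has a finite natural filtration whose graded pieces are associated with representations of $G^j$. If $\Lambda=\Q$, the same holds on $\Sigma$ with the group $G^j\rtimes\Pi$.
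\end{lemma}

\begin{proof}
Let $X_0$ be the disjoint union of $j$ copies of $\Af^d$, marked at the $j$ origins. Translations give morphisms from $X_0$ to the standard family which take the marking to any prescribed geometric point of $C$. So the fibre dimension of a natural sheaf is constant on $\Sigma$ and on $C$. This proves the first two assertions, since these schemes are reduced.

The fibre of a natural sheaf $F$ at the marking of $X_0$ is a representation $F_0$ of $G^j$, respectively of $G^j\rtimes\Pi$. A point of $C$ (respectively $\Sigma$) with values in an affine scheme $S'$ defines a subscheme of $X_{S'}$, finite \'etale over $S'$. Deform $X_{S'}$ to the normal bundle of this subscheme, and pull back the $E_a$. This gives a marked $\Gm$-equivariant local family over $\Af^1_{S'}$. The value of $F$ at the marking is a $\Gm$-equivariant vector bundle on $\Af^1_{S'}$. Such a bundle amounts to a filtration of its fibre at $1$, with associated graded its fibre at $0$. The former is the value of $F$ at the given point, and the latter is the bundle associated with $F_0$. The construction commutes with morphisms of local families.
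\end{proof}

\begin{lemma}\label{dev}
Let $\mathcal C$ be a class of natural sheaves on $\bar\Sigma$, stable under direct sums and subquotients. Let $\phi$ be an additive function on $\mathcal C$ which vanishes on the sheaves supported in $\bar\Sigma\setminus\Sigma$. Then $\phi(F)$ is an additive function of the class of $F|_\Sigma$ in the Grothendieck group of natural sheaves on $\Sigma$.
\end{lemma}

\begin{proof}
A natural subsheaf of $F|_\Sigma$ extends to $F$: take the largest extension. Applying this to the graph of an isomorphism shows that $\phi(F)$ depends only on $F|_\Sigma$. Natural sheaves on $\Sigma$ have finite length, so $\phi(F)$ is a sum of terms indexed by the Jordan--H\"older factors of $F|_\Sigma$.
\end{proof}

Every natural sheaf on $X^{(k)}$ has a finite filtration whose graded pieces are sheaves on schemes $\bar\Sigma$. Also, $\bar\Sigma\setminus\Sigma$ is a union of strata with fewer than $j$ parts. So Lemma \ref{dev} allows us to argue by induction on $j$.

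\section{Ducrot's vanishing theorem}\label{secducrot}

The following theorem is due to Ducrot \cite{Du}; see also \cite[App.~A]{BE}. We include a proof because we need it integrally and for all base changes.

\begin{theor}\label{cube}
Let $Y\to S$ be flat, finitely presented and locally projective, with fibres of dimension $\leq N$. Let $L_1,\dots,L_{N+2}$ be line bundles on $Y$. Then $\lambda(\prod_i(1-L_i^{-1}))$ has a trivialisation which commutes with isomorphisms and base change.
\end{theor}

\begin{proof}
We may work locally on $S$, provided that the result is independent of choices. Suppose that $Y$ is covered by quasi-compact open sets $U_1,\dots,U_{N+2}$ and that $L_i$ is trivialised on $U_i$. This lifts the point $1-L_i^{-1}$ of the $K$-theory space of $Y$ to $K$-theory with supports in $Y\setminus U_i$ \cite[Th.~7.4]{TT}. The product of these lifts has empty support. We obtain a path from $\prod(1-L_i^{-1})$ to $0$, hence a trivialisation $\vartheta$ of its determinant of cohomology. It commutes with base change. It is unchanged if the $U_i$ are shrunk and still cover $Y$.

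Choose a line bundle $H$ such that $H$ and the $L_i\otimes H$ are globally generated and have no higher cohomology on the fibres. Let $\mathbb V\to S$ be the vector bundle of tuples $(a_i,b_i)$, where $a_i$ is a section of $L_i\otimes H$ and $b_i$ is a section of $H$. Trivialise $L_i$ by $a_i/b_i$ on $U_i=\{a_ib_i\neq0\}$. At a given point of $Y$, the vanishing of all the $a_ib_i$ is a condition of codimension $N+2$. So the $U_i$ cover $Y$ away from a closed subset of $\mathbb V$ of fibrewise codimension $\geq2$. Hence $\vartheta$ extends to a trivialisation over $\mathbb V$ \cite[19.9.8]{EGA}. It is invariant under homotheties of $\mathbb V$, so it comes from $S$.

Finally, let $H'$ be a second choice such that $H'\otimes H^{-1}$ is globally generated. Multiplying $a_i$ and $b_i$ by the same general section of $H'\otimes H^{-1}$ only shrinks $U_i$. So $H$ and $H'$ give the same trivialisation. Any two choices can be compared in this way with a third.
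\end{proof}

For a vector bundle $E$, let $\gamma_i(E)$ be the $i$-th elementary symmetric function of the classes $1-L^{-1}$, where $L$ runs through the formal line bundle summands of $E$. It is an integral combination of exterior powers of $E^\vee$. In a Grothendieck ring of vector bundles, let $\Fil^n$ be the ideal generated by the products $\gamma_{i_1}(F_1)\cdots\gamma_{i_s}(F_s)$ with $\sum i_t\geq n$. In $R$ we use only the bundles $T$ and $E_a$ in this definition. Then $R/\Fil^n$ is the polynomial ring over $\Z$ in the $\gamma_i(T)$ and $\gamma_j(E_a)$, truncated in degree $n$.

\begin{cor}\label{fil}
With $Y\to S$ as above, let $\xi=F_0\cdot\gamma_{i_1}(F_1)\cdots\gamma_{i_s}(F_s)$ for vector bundles $F_t$. If $\sum i_t\geq N+2$, then $\lambda(\xi)$ has a trivialisation which commutes with isomorphisms and base change. If $\sum i_t\geq N+1$, then $\chi(\xi)=0$ on the fibres.
\end{cor}

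\begin{proof}
On a $\Pj^w$-bundle, the class $(1-\CO(-1))^w$ has direct image $1$. Passing to flag bundles, we may therefore assume that the $F_t$ are filtered by line bundles: the relative dimension and the number of factors increase by the same amount. Since $L(1-L'^{-1})=(1-LL'^{-1})-(1-L)$, the class $\xi$ is then a combination of products as in Theorem \ref{cube}. The statement on $\chi$ is Snapper's theorem.
\end{proof}

\section{Determinants of natural sheaves}\label{secdet}

The homomorphism $V\mapsto\chi(X_s,V)$ factors through the finitely generated group $R/\Fil^{d+1}$, so it is locally constant in $s$. Thus $\CM$ is the disjoint union of the substacks $\CM_c$ on which it equals a given $c:R\to\Z$. From now on we fix $c$, we write $\Pic(\CM_c)$ additively, and we put
$$A=\lambda(R)\subset\Pic(\CM_c).$$
By Corollary \ref{fil}, \emph{the group $A$ is finitely generated}.

Let $\CF$ be a flat natural sheaf on a projective natural scheme over $\Z$. For each family, its cohomology is a perfect complex on $S$ which commutes with base change. Its determinant is a class $\lambda(\CF)\in\Pic(\CM_c)$, and its rank $\chi(\CF)$ is a locally constant function on $\CM_c$.

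\begin{lemma}\label{charl}
Let $F$ be a natural sheaf on a projective natural scheme over $\F_\ell$. Then $\chi(F)$ has the same value at all points of $\CM_c$ of characteristic $\ell$.
\end{lemma}

\begin{proof}
Taking higher direct images, we may assume that $F$ is a sheaf on $X^{(k)}$, and then on some $\bar\Sigma$. Let $\phi$ be $\chi$, viewed in the group of rational-valued functions on the points in question, modulo constants. By induction on $j$ and Lemma \ref{dev}, $\phi(F)$ depends only on the class $[F]$ of $F|_\Sigma$.

The sheaf $\CW=\nu_*\CO_{X^j}$ is locally free on $\Sigma$, of some rank $w>0$. For any natural sheaf $F'$ on $\bar\Sigma$ we have $F'\otimes\CW=\nu_*\nu^*F'$. By Lemma \ref{strata}, $\nu^*F'|_C$ is a combination of external products $V_1\boxtimes\dots\boxtimes V_j$. These extend to $X^j$, where their Euler characteristic is $\prod c(V_i)$. Hence $\phi$ vanishes on the multiples of $[\CW]$.

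Let $\rho:\mathrm{Gr}\to\bar\Sigma$ be the Grassmannian of locally free quotients of $\CW$ of rank $w$, with universal quotient $\mathcal U$. It is a projective natural scheme, and $\rho$ is an isomorphism over $\Sigma$. For $n>\dim\mathrm{Gr}$, the class $\rho^*F\cdot(w-\mathcal U)^n$ has Euler characteristic zero. Its direct image restricts to $[F](w-[\CW])^n$ on $\Sigma$. Expanding this gives $w^n\phi(F)=0$.
\end{proof}

\begin{lemma}\label{lattice}
Let $\CF$ and $\CF'$ be flat natural sheaves on a projective natural scheme over $\Z$, and suppose that they are isomorphic over $\Q$. Then $\lambda(\CF)=\lambda(\CF')$ and $\chi(\CF)=\chi(\CF')$.
\end{lemma}

\begin{proof}
After scaling the isomorphism we have $\CF\subset\CF'$, with quotient killed by a nonzero integer. Inserting sheaves $\CF+n\CF'$, we may assume that $\ell\CF'\subset\CF\subset\CF'$ for a prime $\ell$.

Grade the ring $\Delta=\Z[s,t]/(st-\ell)$ by $\deg t=1$ and $\deg s=-1$. Define a graded $\Delta$-module $\CR$ by $\CR_i=\CF$ for $i\leq0$ and $\CR_i=\CF'$ for $i\geq1$. Here $t$ acts on $\CR_i$ by $\ell$ if $i<0$ and by the inclusion if $i\geq0$, while $s$ acts by the identity if $i\leq0$ and by $\ell$ if $i\geq1$. The standard value of $\CR$ is flat over $\Delta$. This is clear where $s$ or $t$ is invertible, and at $s=t=0$ it holds because $(t,s)$ is an $\CR$-regular sequence. The quotient $\CR/(s,t)$ is $\CF/\ell\CF'$ in degree $0$ and $\CF'/\CF$ in degree $1$.

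For each family, the determinant of the cohomology of $\CR$ is therefore an invertible graded module $\mathcal D$ over $\Delta\otimes\CO_S$. Its fibre at any point with $s=t=0$ has degree $w=\chi(\CF'/\CF)$. By Lemma \ref{charl}, $w$ is the same at all such points and for all families in $\CM_c$. If $S$ is local, the ring $\Delta\otimes\CO_S$ is either a Laurent polynomial ring or has a unique maximal graded ideal. In both cases $\mathcal D$ is free on a generator of degree $w$. So for any $S$, the module $\mathcal D$ is the pull-back of the line bundle $\mathcal D_w$ on $S$.

Restricting to $(s,t)=(1,\ell)$ and to $(s,t)=(\ell,1)$ gives functorial isomorphisms $\lambda(\CF)\simeq\mathcal D_w\simeq\lambda(\CF')$. The ranks agree because the fibres of $\Spec\Delta\to\Spec\Z$ are connected.
\end{proof}

For a representation $V$ of $G$, let $\Gamma^nV$ be the sheaf on $X^{(n)}$ of $\mathfrak S_n$-invariants in $V^{\boxtimes n}$. For affine $U\subset X$, its module of sections on $U^{(n)}$ is the divided power $\Gamma^n(V(U))$. It is a flat natural sheaf.

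\begin{lemma}\label{kunneth}
The function $\chi(\Gamma^nV)$ is constant on $\CM_c$, and $\lambda(\Gamma^nV)$ is a multiple of $\lambda(V)$.
\end{lemma}

\begin{proof}
We first recall the symmetric K\"unneth formula (compare \cite[XVII, \S5.5]{SGA4}). Let $S$ be affine. Choose a finite affine cover $(U_i)$ of $X$ such that the $U_i^{(n)}$ cover $X^{(n)}$, and apply $\Gamma^n$ termwise to the cosimplicial \v Cech resolution of $V$. The terms obtained are direct images from affine schemes. They resolve $\Gamma^nV$, because the \v Cech resolution is homotopically trivial over each $U_i$. So $R\Gamma(X^{(n)},\Gamma^nV)$ is computed by $\Gamma^n(M^\bullet)$, where $M^\bullet$ is the cosimplicial \v Cech module.

Choose a quasi-isomorphism $P^\bullet\to M^\bullet$, where $P^\bullet$ corresponds to a bounded complex of finite projective modules. Then $\Gamma^nP^\bullet\to\Gamma^nM^\bullet$ is a map of perfect complexes, compatible with base change. It is a quasi-isomorphism over the residue fields of $S$, where $P^\bullet\to M^\bullet$ is a homotopy equivalence. Hence, functorially,
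$$R\Gamma(X^{(n)},\Gamma^nV)\simeq\big(L\Sym^n(R\Gamma(X,V)^\vee)\big)^\vee.$$

By \cite[Th.~1.1 and \S2.3]{BGMN}, the $K$-theory space, with the map to it from the space of objects, is functorial in polynomial functors such as $L\Sym^n$ on perfect complexes. So the rank and the determinant of $L\Sym^n$ factor through $K$-theory, naturally in the ring. They then factor through the Zariski sheafification of $\tau_{\leq1}K$, which rank and determinant identify with $\Z\times B\Gm$. Every line bundle on $B\Gm$ over $\Z$ is a power of the tautological one. The lemma follows.
\end{proof}

A \emph{model} of a projective natural scheme over $\Q$ is a flat projective natural scheme over $\Z$ which restricts to it. Models of natural sheaves are defined likewise, and are also required to be flat. A \emph{natural variety} of dimension $N$ is a smooth projective natural scheme $Y$ over $\Q$, of pure relative dimension $N$, which has a model. If $Y$ is not empty then $N\geq1$, because translations act on its standard value.

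From now on, sheaves on $Y$ are natural sheaves which have a model. By Lemma \ref{nat}, they are stable under subquotients, tensor operations and higher direct images, and they include $T_Y$. A natural morphism extends to suitable models, by taking the closure of its graph. Using pull-back and direct image, it follows that whether a sheaf has a model does not depend on the model of $Y$. Let $K(Y)$ be the Grothendieck ring of vector bundles on $Y$.

\begin{prop}\label{formal}
For a sheaf $F$ on a natural variety $Y$ of dimension $N$, the invariants $\lambda$ and $\chi$ of a model of $F$ do not depend on the models chosen. They are additive in $F$, and they have the following properties.
\begin{itemize}
\item[\rm(1)] If $\pi:Z\to Y$ is a smooth morphism or a closed immersion of natural varieties and $F$ is a sheaf on $Z$, then $\lambda(F)=\sum(-1)^i\lambda(R^i\pi_*F)$, and similarly for $\chi$.
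\item[\rm(2)] On $K(Y)$, $\lambda$ vanishes on $\Fil^{N+2}$ and $\chi$ vanishes on $\Fil^{N+1}$.
\item[\rm(3)] $\lambda(F\boxtimes F')=\chi(F')\lambda(F)+\chi(F)\lambda(F')$ and $\chi(F\boxtimes F')=\chi(F)\chi(F')$.
\item[\rm(4)] If $F$ is a vector bundle, then $\chi(F)$ is constant and $\lambda(F)\in A$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a model $\CY$. By Lemma \ref{lattice} the invariants do not depend on the model of $F$. They are additive, because a model of $F$ induces models of a subsheaf and of the quotient by it. We shall repeatedly use the following remark. If $\pi$ is a morphism of models and a flat sheaf $\CF$ has no higher direct images on the standard value, then $\pi_*\CF$ is flat and commutes with all base changes. So it has the same invariants as $\CF$.

Consider the blow-up of $\CY$ along a natural ideal which contains a nonzero integer. Its relatively ample bundle $\CO(1)$ is trivial over $\Q$. Twisting by a high power of $\CO(1)$ and applying the remark shows that the invariants are unchanged. By blowing up Fitting ideals in this way, we can give any finite set of vector bundles on $Y$ locally free models \cite[I, 5.4.3]{RG}.

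We now prove (1) for a morphism of models $\pi:\CZ\to\CY$. The case of a closed immersion is clear, so let $\pi$ be smooth over $\Q$. Choose a $\pi$-ample natural bundle $\CA$ on $\CZ$ such that, over $\Q$, the sheaf $W=\pi_*\CA$ is locally free and generates $\CA$. Decomposing $Y$ and $F$, we may assume that $W$ has constant rank. After blowing up $\CY$, and $\CZ$ along the induced ideal, we may assume that $W$ has a locally free model. Over $\Q$ we have the exact Koszul complex
$$0\to F\to F\otimes\CA\otimes\pi^*W^\vee\to F\otimes\CA^{2}\otimes\pi^*\Lambda^2W^\vee\to\cdots.$$
Using it repeatedly, we write $F$ as a combination of sheaves $F\otimes\CA^n\otimes\pi^*W'$, where $n$ is as large as we like and $W'$ has a locally free model. The remark applies to these sheaves, and (1) follows. The case where $\pi$ is an isomorphism over $\Q$ shows that the invariants do not depend on $\CY$.

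For (2), choose a model on which the bundles involved are locally free. It is flat over $S$ with fibres of dimension $\leq N$, so Corollary \ref{fil} applies. Property (3) is the K\"unneth formula on a product of models.

For (4), let $\CA$ be ample on $\CY$ relative to $X^{(k)}$. By (2), both invariants are polynomial in $n$ on $F\otimes\CA^n$, so their values on $F$ are integral combinations of their values for large $n$. By the remark, it suffices to prove (4) for an arbitrary sheaf with a model on $X^{(k)}$. We apply induction on $j$ and Lemma \ref{dev} to $(\chi,\lambda)$ modulo $\Z\times A$. By Lemma \ref{strata}, it remains to realise generators of the representation ring of $G^j\rtimes\Pi$ over $\Q$ by sheaves on $\bar\Sigma$ which satisfy (4).

The representation ring of a symmetric group is generated by the permutation representations of its Young subgroups. By Clifford theory, we may therefore take as generators the representations induced from
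$$V_1^{\boxtimes n_1}\boxtimes\dots\boxtimes V_s^{\boxtimes n_s}.$$
Here $\{1,\dots,j\}$ is divided into blocks of sizes $n_t$, the multiplicity $m_i$ has a constant value $\mu_t$ on each block, and we induce from $G^j\rtimes\prod\mathfrak S_{n_t}$. Such a generator is the restriction to $\Sigma$ of the direct image of $\Gamma^{n_1}V_1\boxtimes\dots\boxtimes\Gamma^{n_s}V_s$ under the finite morphism
$$\prod_tX^{(n_t)}\to\bar\Sigma,\qquad(\xi_t)\mapsto\sum\mu_t\xi_t.$$
This sheaf satisfies (4) by Lemma \ref{kunneth} and the K\"unneth formula.
\end{proof}

\section{Local refinement of Quillen's argument}\label{secquillen}

Let $B=\Z[b_1,b_2,\dots]$, with $b_i$ of weight $i$, and let $\beta(x)=x+b_1x^2+b_2x^3+\cdots$. We define Chern classes $\tc_i$ and a multiplicative class $\tau$, with values in $K$-theory with the $b_i$ adjoined. By the splitting principle it suffices to set, for a line bundle $L$ and $x=1-L^{-1}$,
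$$\tc_1(L)=\beta(x),\qquad\tau(L)=(1+b_1x+b_2x^2+\cdots)^{-1}.$$
A \emph{Chern polynomial} is a homogeneous polynomial with integer coefficients in classes $\tc_i$ of vector bundles.

On manifolds, $K\otimes B$ is a complex oriented theory with these Chern classes. The direct image along $\pi$ is $\xi\mapsto\pi_!(\xi\tau(T_\pi))$, where $\pi_!$ is the usual direct image in $K$-theory. We use the following standard facts (\cite{Qu}, \cite[Part II]{Ad}).
\begin{itemize}
\item There is a multiplicative transformation from complex cobordism $MU$ to $K\otimes B$ which preserves Chern classes and direct images. Write $\Laz_n\subset B$ for the image of $MU_{2n}$, so that $\Laz_0=\Z$ and $\Laz_n=0$ for $n<0$.
\item The coefficient of $x^iy^j$ in the formal group law of $\tc_1$ lies in $\Laz_{i+j-1}$.
\item If $H$ is a product of general linear groups, then $MU^*(BH)$ is the ring of power series in the Chern classes. The module $MU_*(BH)$ is free on the basis dual to the Chern monomials.
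\end{itemize}

For a natural variety $Y$ of dimension $N$ we put
$$\int_Y\xi=\lambda(\xi\,\tau(T_Y))\in B\otimes A,$$
applying $\lambda$ to each coefficient and using Proposition \ref{formal} (4). Let $P$ be a Chern polynomial of degree $N-e$. A coefficient of weight $w$ in $P\tau(T_Y)$ lies in $\Fil^{N-e+w}$. So $\int_YP$ involves only monomials of weight $\leq e+1$. If $D\subset Y$ is a smooth natural divisor, then the sequences defining $\CO_D$ and the normal bundle give
\begin{equation}\label{div}
\int_Y\tc_1(\CO(D))\,\xi=\int_D\xi.
\end{equation}

\begin{lemma}\label{bundle}
View $Y$, with finitely many vector bundles $F_t$ on it, as a local family of type $H$. Let $\pi:Z\to Y$ be a smooth morphism of natural varieties which comes from a projective natural scheme of type $H$ and level $1$. Let $Q$ be a Chern polynomial in bundles on $Z$ which are natural of type $H$. Suppose that its degree is the relative dimension of $\pi$, and let $\deg Q$ be its ordinary degree on the fibres. Then, modulo $\Fil^{N+2}$,
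$$\pi_!(Q\tau(T_\pi))=\deg Q+\sum_\alpha a_\alpha P_\alpha,$$
where the $P_\alpha$ are Chern monomials in $T_Y$ and the $F_t$, of degrees $i_\alpha\geq1$, and $a_\alpha\in\Laz_{i_\alpha}$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the fibre over the origin of the standard value of type $H$. It is a smooth projective variety with an action of $H$. The higher direct images in question are natural of type $H$ and level $1$. By Lemma \ref{strata}, each coefficient of $\pi_!(Q\tau(T_\pi))$ is therefore the class associated with the corresponding equivariant Euler characteristic on $Z_0$, an element of $R(H)$. In the completion $K(BH)$ of $R(H)$, these elements are the coefficients of the direct image of $Q$ along the bundle over $BH$ with fibre $Z_0$. This direct image comes from $MU^0(BH)$, so it has the stated form. Finally, the map $R(H)\to K(Y)/\Fil^{N+2}$ extends to the completion.
\end{proof}

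Write $\Laz_nA$ for the image of $\Laz_n\otimes A$ in $B\otimes A$.

\begin{theor}\label{quillen}
Let $Y$ be a natural variety of dimension $N$ and let $P$ be a Chern polynomial on $Y$ of degree $N-e$. Then $\int_YP\in\Laz_{e+1}A$.
\end{theor}

\begin{proof}
For $e\leq-1$ this follows from the bound on weights. Let $e\geq0$, and suppose that the theorem holds for smaller $e$ and all $Y$. Write $\equiv$ for congruence modulo $\Laz_{e+1}A$. Let $\Phi$ be the subgroup of $(B\otimes A)/\Laz_{e+1}A$ generated by all the $\int_YP$ with this value of $e$. By the bound on weights, $\Phi$ is finitely generated. It therefore suffices to show that $\Phi=p\Phi$ for every prime $p$.

\emph{Step 1: two consequences of the induction hypothesis.} If $a\in\Laz_i$ with $i\geq1$, and $P'$ is a Chern polynomial on $Y'$ of degree $\dim Y'-e+i$, then $\int_{Y'}aP'\equiv0$. In the situation of Lemma \ref{bundle}, Proposition \ref{formal} (1) thus gives
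\begin{equation}\label{cong1}
\int_ZQ\cdot\pi^*P\equiv(\deg Q)\int_YP.
\end{equation}
Next, let $D_0$ and the $D_i$ be smooth natural divisors in a natural variety, with $\CO(D_0)\simeq\bigotimes\CO(D_i)^{m_i}$. Let $Q$ be a Chern polynomial of degree $\dim D_0-e$. Then \eqref{div} and the formal group law give
\begin{equation}\label{cong2}
\int_{D_0}Q\equiv\sum m_i\int_{D_i}Q.
\end{equation}

Apply \eqref{cong1} to the product of the flag bundles of the bundles occurring in $P$. Take for $Q$ a monomial in first Chern classes of line bundles with $\deg Q=\pm1$. This shows that $\Phi$ is generated by the classes $\int_YP$ with
$$P=\tc_1(L_1)\cdots\tc_1(L_a),\qquad a=N-e,$$
where the $L_n$ are line bundles. Fix such a pair $(Y,P)$ and a prime $p$.

\emph{Step 2: a degeneration of $Y^p$.} Let $g:\Pj^1\to\Pj^1$ be given by
$$g(z)=z(z-1)\cdots(z-p+1),$$
and let $U\subset\Pj^1_\Q$ be the open set over which $g$ is \'etale. It contains $0$ but not $\infty$. In $\Hilb^p(Y\times\Pj^1)\times\Pj^1$, consider the pairs $(D,t)$ such that $t\in U$ and $D$ projects isomorphically onto $g^{-1}(t)$. They form a scheme $W^\circ$ which is \'etale locally on $U$ the product $Y^p\times U$. Its fibre at $t=0$ is $Y^p$.

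Take the closure of $W^\circ$, resolve it functorially, and principalise the fibre at $t=\infty$. Then blow up the strata of the resulting normal crossings divisor, in order of increasing dimension. We obtain a smooth scheme $W\supset W^\circ$ with a morphism $t:W\to\Pj^1$ such that
$$t^{-1}(0)=Y^p,\qquad t^{-1}(\infty)=\sum m_iZ_i.$$
Here the $Z_i$ are smooth divisors, possibly disconnected: we group the components according to the step at which they appear and their multiplicity.

By Lemma \ref{nat}, all of this is natural in the smooth scheme $Y$, of level $p$. It depends only on $N$ and $p$. Moreover $W$ and the $Z_i$ are natural varieties. Indeed, we get models by taking the closure in the Hilbert scheme of a model of $Y$ and blowing up the closures of the centres.

Let $D\to W$ be the universal subscheme. For a line bundle $L$ on $Y$, let $L^{[p]}$ be the direct image on $W$ of $L|_D$, a bundle of rank $p$. Put $\CN=\CO^{[p]}/\CO$ and
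$$Q=\tc_{p-1}(\CN)^e\prod_{n=1}^a\tc_p(L_n^{[p]}).$$
This has degree $pN-e$, so \eqref{cong2} gives
\begin{equation}\label{key}
\int_{Y^p}Q\equiv\sum m_i\int_{Z_i}Q.
\end{equation}

\emph{Step 3: the left-hand side of \eqref{key} lies in $p\Phi$.} The bundle $\CN$ is trivial on $Y^p$, so $Q$ vanishes there if $e>0$. If $e=0$, then $Q$ restricts to $P^{\boxtimes p}$. By Proposition \ref{formal} (2) and (4), $\chi(P\tau(T_Y))$ is then an integer $\chi_0$. By Proposition \ref{formal} (3), we have $\int_{Y^p}Q=p\chi_0^{p-1}\int_YP$.

\emph{Step 4: the divisors with $p\nmid m_i$.} We work on the standard value $Y=\Af^N_\Q$. Let $O$ be the strict henselisation of $W$ at a generic point of such a $Z_i$. The generic fibre of $D_O$ is given by the equation $g(z)=t$, where $t$ has valuation $-m_i$. Its roots have valuation $-m_i/p$, so the equation is irreducible. Hence the finite flat $O$-scheme $D_O$ is local, and its geometric closed fibre is supported at one point.

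As $Z_i$ is reduced and we are in characteristic zero, its map to $(Y\times\Pj^1)^{(p)}$ factors through the small diagonal. This gives a natural section of $D$ over $Z_i$. Let $\pi:Z_i\to Y$ be its projection to $Y$. On the standard value $\pi$ commutes with translations, so it is smooth, of relative dimension $(p-1)N$.

Evaluation along the section gives exact sequences on $Z_i$
$$0\to\CN_n\to L_n^{[p]}\to\pi^*L_n\to0.$$
Hence $Q=Q'\cdot\pi^*P$, where $Q'=\tc_{p-1}(\CN)^e\prod_n\tc_{p-1}(\CN_n)$. On a fibre of $\pi$ each $\CN_n$ is isomorphic to $\CN$, since $L_n$ is trivial near the point. So $\deg Q'$ is the degree $\delta_i$ of $c_{p-1}(\CN)^N$ on the fibres. It does not depend on $e$ or on the $L_n$. By \eqref{cong1},
$$\int_{Z_i}Q\equiv\delta_i\int_YP.$$

\emph{Step 5: conclusion.} The terms of \eqref{key} with $p\mid m_i$ lie in $p\Phi$. So $\delta\int_YP$ lies in $p\Phi$, where $\delta=\sum_{p\nmid m_i}m_i\delta_i$.

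To compute $\delta$ modulo $p$, carry out Step 2 for $Y=\Pj^N_\Q$, with $a=N$ and all $L_n=\CO(1)$, and use ordinary Chern classes. The degree of $Q$ is $1$ on $Y^p$, and it is $\delta_i$ on $Z_i$ when $p\nmid m_i$. The fibres of $t$ at $0$ and $\infty$ are linearly equivalent, so $\delta$ is congruent to $1$ modulo $p$. Thus the class of $\int_YP$ lies in $p\Phi$, as required.
\end{proof}

\section{The relations between determinant line bundles}\label{secend}

Let $\Theta$ be a polynomial with integer coefficients in symbols $\gamma_i(T)$, for all $i\geq1$, and $\gamma_j(E_a)$. It defines an element of $R$, in which $\gamma_i(T)=0$ for $i>d$. It also defines a $K$-theory class on any closed stably almost complex manifold $M$ with bundles $E_a$, by taking $T=TM$. We write $\chi(M,\Theta)=\int_M\ch(\Theta)\Td(TM)$ for its index, which is an integer.

\begin{prop}\label{cob}
There are finitely many such manifolds $M_s$, of real dimension $2d+2$, and elements $u_s\in A$, such that
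$$\lambda(\Theta)=\sum_s\chi(M_s,\Theta)\,u_s\qquad\text{for all }\Theta.$$
\end{prop}

\begin{proof}
Let $G'=\prod\GL_{r_a}$ and let $P_\alpha$ run through the monomials in the $\tc_j(E_a)$. Theorem \ref{quillen}, applied to $X$ itself, gives $\int_XP_\alpha\in\Laz_{d+1-\deg P_\alpha}A$. Lift these elements to $MU_*\otimes A$. The lifts are the coordinates of an element $\sum[M_s]\otimes u_s$ of $MU_{2d+2}(BG')\otimes A$. So for all $\alpha$ we have, in $B\otimes A$,
$$\lambda(P_\alpha\tau(T))=\sum_s\chi(M_s,P_\alpha\tau(T))\,u_s.$$
Both sides vanish on $\Fil^{d+2}$. Since $\beta$ has a compositional inverse over $B$, we may therefore replace $P_\alpha$ by any monomial in the $\gamma_j(E_a)$. Now compare the coefficients of the monomials in the $b_i$. The coefficients of $\tau(T)$ form a basis of $\Z[\gamma_1(T),\gamma_2(T),\dots]$. Indeed, those of $\tau(T)^{-1}$ are the monomial symmetric functions, and taking the reciprocal of $1+\sum b_ix^i$ defines an automorphism of $B$.
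\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b).

\emph{{\rm(c)} implies {\rm(a)}.} It suffices to work on each $\CM_c$. Suppose that $\RR(V)=0$, and choose $\Theta$ congruent to $V$ modulo $\Fil^{d+2}$. View $[\ch(\Theta)\Td]_{d+1}$ as a polynomial in $c_1(T),\dots,c_{d+1}(T)$ and the $c_j(E_a)$. It vanishes when $c_{d+1}(T)=0$. So there is a $q\in\Q$ such that
$$\chi(M,\Theta)=q\cdot c_{d+1}[M]$$
for all $M$ of real dimension $2d+2$.

Taking $M=\Pj^{d+1}$ shows that $(d+2)q\in\Z$. Now take $M=\Pj^1\times\Pj^d$, with trivial bundles $E_a$. The class $\gamma_1(T\Pj^1)$ is divisible by $2$. So $\chi(M,\Theta)=2(d+1)q$ is an integer congruent to $\chi(\Pj^d,V)$ modulo $2$. If $\chi(\Pj^d,V)$ is even, it follows that $q\in\Z$. If $d$ is odd, then $d+2$ and $2(d+1)$ are coprime, so $q\in\Z$ in any case and $\chi(\Pj^d,V)$ is even. This proves the last assertion of the theorem.

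Since $\gamma_{d+1}(T)=0$ on $X$, Proposition \ref{cob} gives $\sum_sc_{d+1}[M_s]u_s=0$. As $q$ is an integer, we conclude that
$$\lambda(V)=\lambda(\Theta)=q\sum_sc_{d+1}[M_s]\,u_s=0.$$

\emph{{\rm(b)} implies {\rm(c)}.} Let $h:S'\to S$ be a connected \'etale double cover of an elliptic curve. For $X=S'\times\Pj^d$ we have $\lambda(V)=(\det h_*\CO_{S'})^{\otimes\chi(\Pj^d,V)}$, and $\det h_*\CO_{S'}$ has order two. So $\chi(\Pj^d,V)$ is even.

Put $\Xi=\RR(V)$. By Grothendieck--Riemann--Roch, $\int_X\Xi=0$ for every family over a smooth projective complex curve. Take $X=Z\times\Pj^1$ over $\Pj^1$, with the $E_a$ sums of line bundles from $Z$, and twist one summand by $\CO_{\Pj^1}(1)$. If $x$ is the corresponding Chern root, we get $\int_Z\partial\Xi/\partial x=0$. The Chern numbers of smooth projective $d$-folds with line bundles are linearly independent, so $\partial\Xi/\partial x=0$. Hence $\Xi$ is a polynomial in $c_1(T),\dots,c_d(T)$ alone.

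For $n\geq2$, a family of relative dimension $n-1$ over a curve defines an element of $MU_{2n}\otimes\Q$, with the Chern numbers of its relative tangent bundle. There is such an element $x_n$ whose Newton number $s_n$ is not zero. For $n=2$, take a non-isotrivial family of smooth curves of genus $\geq2$ over a projective curve (a Kodaira fibration). For $n\geq3$, take the bundle of lines in $\CO(1,1)\oplus\CO^w$ over $\Pj^{n-w-1}\times\Pj^1$, viewed as a family over $\Pj^1$. The projective bundle formula gives
$$s_n=(n-w)\Big(\binom{n-1}{w-1}+(-1)^{n-w}w\Big).$$
This is not zero for $n=3$, $w=1$ and for $n\geq4$, $w=2$.

By Milnor's criterion, $x_1=[\Pj^1]$ and the $x_n$ are polynomial generators of $MU_*\otimes\Q$. A monomial of complex dimension $d+1$ other than $x_1^{d+1}$ is a rational combination of products $x_n\cdot[Z]$, with $n\geq2$ and $Z$ smooth and projective. These are classes of families of relative dimension $d$, so both $\Xi$ and $c_{d+1}$ vanish on them. Hence $\Xi$ is a multiple of $c_{d+1}$. It does not involve $c_{d+1}$, so it is zero.
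\end{proof}

\begin{proof}[Proof of Corollary \ref{group}]
By Theorem \ref{main}, $\lambda(R)$ is isomorphic to the image of $V\mapsto(\RR(V),\chi(\Pj^d,V)\bmod2)$. The group $\RR(R)$ is free of finite rank, and the case of odd $d$ follows. If $d$ is even, the series $\ch(\Omega^{d/2})\Td(T)$ is unchanged when all the Chern roots change sign. So $\RR(\Omega^{d/2})=0$, whereas $\chi(\Pj^d,\Omega^{d/2})=\pm1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{adams}]
We compute in $(R/\Fil^{d+2})\otimes\Q$, on which $\ch$ in degrees $\leq d+1$ is injective. Put $y_i=\omega_i-1$. Then
$$\theta^k(\Omega)=k^d\prod_iu(y_i),\qquad u(y)=\frac{(1+y)^k-1}{ky}=\sum_j\binom{k-1}{j}\frac{y^j}{j+1}.$$
If $p\nmid k$, then $u$ is $p$-integral. If $p\mid k$, the coefficient of $y^j$ has $p$-adic valuation $\geq-j/(p-1)$, with equality exactly for $j=0$ and $j=p-1$. The same bound then holds for $u^{-1}$, with equality whenever $p-1$ divides $j$. It follows that, for $b\in\Q$, the class $b\,\theta^k(\Omega)^{-1}$ lies in $R/\Fil^{d+2}$ if and only if $b\in n_k\Z$. In particular $\Theta_k$ exists.

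The identity
\begin{equation}\label{todd}
[\ch(\theta^k(\Omega)^{-1})\Td(T)]_j=k^{j-d}\Td_j(T)
\end{equation}
shows that $V=kn_kE-\psi^k(E)\Theta_k$ has $\RR(V)=0$ and $\chi(\Pj^d,V)=(k-1)n_k\operatorname{rk}E$. This number is even, so Theorem \ref{main} gives the isomorphism.

Conversely, suppose that $\lambda(L)^{\otimes a}\simeq\lambda(L^{\otimes k}\otimes\Theta)$ for all families. By Theorem \ref{main}, $\RR(aL-L^k\Theta)=0$. Comparing the coefficients of the powers of $c_1(L)$ gives
$$[\ch(\Theta)\Td(T)]_j=ak^{j-d-1}\Td_j(T)\qquad(j\leq d+1).$$
By \eqref{todd} we get $\Theta=(a/k)\,\theta^k(\Omega)^{-1}$, so $kn_k$ divides $a$.

Finally, let $k=2$. The class $\sum_j(-1)^j\binom ij\Sym^j\Omega$ is the divided difference of $t^{d-1}(1-t)^i$ at $\omega_1,\dots,\omega_d$. It therefore lies in $\Fil^{i-d+1}$. The divided difference of
$$\frac{t^{d-1}}{1+t}=\sum_{i\geq0}2^{-i-1}t^{d-1}(1-t)^i$$
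is $\theta^2(\Omega)^{-1}$, and the terms with $i>2d$ contribute to $\Fil^{d+2}$. So the sum in \eqref{ross} is congruent to $2^{2d+1}\theta^2(\Omega)^{-1}=n_2\,\theta^2(\Omega)^{-1}$.
\end{proof}

\end{document}
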